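\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}

\title{Semi-deep $\Pi^0_1$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

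\begin{abstract}
Bienvenu and Porter proved that no incomplete Martin-L\"of random sequence computes a member of a deep $\Pi^0_1$ class. Let $T_n$ be the set of length $n$ initial segments of members of a class, and let $\m$ be the universal discrete semi-measure. We call the class \emph{semi-deep} if $\inf_n\m(T_n)/\m(n)=0$, and we show that this much weaker hypothesis yields the same conclusion.

The hypothesis is exact. A class is semi-deep if and only if no incomplete random oracle, aided by coin tosses, produces elements of $T_n$ with probability bounded away from $0$. A class of separating sets is semi-deep if and only if no incomplete random computes a member of it. For arbitrary $\Pi^0_1$ classes the latter property is $\Pi^1_1$-complete, so it has no arithmetical characterization. We also determine the optimal rate of decay in the theorem of Bienvenu and Porter, and we extend their theorems on $\K$-trivial joins and on mutual information.
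\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random oracle can help a computation in two ways. It can supply coin tosses, or it can, like Chaitin's $\Omega$, encode information that no coin would provide. The Martin-L\"of random sequences that compute $\emptyset'$ help in the second way, and each of them computes a member of every non-empty $\Pi^0_1$ class. The remaining ones, called \emph{incomplete} or \emph{difference random}, are far weaker. Stephan~\cite{Ste} showed that they compute no completion of Peano arithmetic. Hirschfeldt, Nies and Stephan~\cite{HNS} showed that the c.e.\ sets they compute are all $\K$-trivial.

This paper concerns the following property of a $\Pi^0_1$ class $\C$:
\begin{itemize}
\item[$(*)$] No difference random sequence computes a member of $\C$.
\end{itemize}
Building on work of Levin~\cite{Lev} and Stephan, Bienvenu and Porter~\cite{BP} called $\C$ \emph{deep} if the probability of generating a length $n$ initial segment of a member of $\C$ tends to $0$ at a computable rate. Their central result \cite[Theorem 5.3]{BP} is that deep classes satisfy $(*)$. Depth has since been studied and applied in \cite{BZ,BP2,Jan}, and as far as we know it has remained the weakest general condition known to imply $(*)$. It is nevertheless a strong requirement. For instance, no incomplete c.e.\ set computes a member of a deep class~\cite{BP2}, so depth does not explain the theorem of Hirschfeldt, Nies and Stephan.

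We show that no rate of convergence is needed. Run a universal probabilistic machine, and condition on the event that its output has length $n$. We call $\C$ \emph{semi-deep} if the conditional probability that this output extends to a member of $\C$ is not bounded away from~$0$. Our goals are:
\begin{itemize}
\item[(1)] to prove that semi-deep classes satisfy $(*)$, and that they are precisely the classes whose initial segments no difference random oracle can produce with probability bounded away from $0$ (Theorem~\ref{thm:main});
\item[(2)] to prove that semi-depth is equivalent to $(*)$ for classes of separating sets (Theorem~\ref{thm:sep}), and to find exactly which rates of decay imply $(*)$ (Theorem~\ref{thm:rate});
\item[(3)] to prove that no arithmetical condition is equivalent to $(*)$ for all $\Pi^0_1$ classes (Theorem~\ref{thm:complete}).
\end{itemize}
The closest precedent for (1) and (2) is the solution of the covering problem: a c.e.\ set is computable from a difference random if and only if it is $\K$-trivial \cite{HNS,BGKNT,DM2}. One direction of (1) adapts the ``hungry sets'' of \cite{HNS}. The other uses the oracles of \cite{BGKNT,DM2}, but it requires a different argument, since there may be no $\K$-trivial set for them to compute (Theorem~\ref{thm:notrivial}).

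Section~\ref{sec:background} collects the results that we use. Semi-depth and sampling are defined in Section~\ref{sec:semi}, and the main theorem is proved in Section~\ref{sec:limits}. Section~\ref{sec:sep} treats separating classes, which also provide our examples. Section~\ref{sec:general} treats arbitrary classes, and Section~\ref{sec:info} concerns mutual information.

\section{Background}\label{sec:background}

\subsection{Notation}
We follow \cite{BP}, and refer to \cite{Nies} for standard facts. Lebesgue measure is denoted by $\lambda$, and $f\leq^\times g$ means $f=O(g)$. The notation $A[s]$ refers to the stage $s$ approximation of an object $A$. The \emph{canonical tree} of a non-empty $\Pi^0_1$ class $\C$ is the set $T$ of initial segments of its members, and $T_n=T\cap\{0,1\}^n$. This tree is co-c.e., so it is the intersection of a computable decreasing sequence of sets $T[s]$. Throughout, $T$ is the canonical tree of the class under discussion.

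\subsection{Semi-measures}
Let $\m$ and $\M$ be the universal left-c.e.\ discrete and continuous semi-measures. Applied to a set of strings, each denotes the sum of its values on that set. We may take $\M(\sigma)=\lambda\{Z:\widehat\Phi^Z\succeq\sigma\}$ for a universal Turing functional $\widehat\Phi$. We fix non-decreasing rational approximations $\m_s$ of $\m$, with $\m_s(\sigma)=0$ when $|\sigma|>s$, and write $\m(n)$ for $\m(1^n)$.

Every non-negative left-c.e.\ function with finite sum is $\leq^\times\m$. In particular, $\m(n)\geq^\times(n+1)^{-2}$, $\m(\sigma)\geq^\times2^{-2|\sigma|}$, and $\m(f(n))\geq^\times\m(n)$ for each computable $f$.

Let $U$ be a universal prefix-free machine, and let $\K$ be prefix-free complexity, so that $\m$ and $2^{-\K}$ agree up to a constant factor. We regard the outputs of $U$ as numbers, and assume that those produced by stage $s$ are at most $s$. The halting probability of $U$ is $\Omega$, and $\Omega_s$ is the weight of the programs that halt by stage $s$.

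\subsection{Randomness and $\K$-triviality}
A sequence $X$ is difference random if and only if $X\notin\P\cap\bigcap_k\U_k$ whenever $\P$ is $\Pi^0_1$, the $\U_k$ are uniformly $\Sigma^0_1$, and $\lambda(\P\cap\U_k)\leq2^{-k}$. A Martin-L\"of random $X$ \emph{fails to be Oberwolfach random} if $X\in\bigcap_n\V_n$ for some decreasing sequence of uniformly $\Sigma^0_1$ classes with $\lambda(\V_n)\leq^\times\Omega-\Omega_n$. This is one of the equivalent definitions in \cite{BGKNT}; see also \cite[Section 2]{GMNT}.

A set $A$ is \emph{$\K$-trivial} if $\m(A\uh n)\geq^\times\m(n)$. For a computable approximation $(Y_s)$, the \emph{cost} of stage $s$ is $\Omega_s-\Omega_x$, where $x<s$ is least with $Y_s(x)\neq Y_{s-1}(x)$. It is $0$ if there is no such $x$.

\begin{theorem}\label{thm:known}\ 
\begin{itemize}
\item[(i)] \textup{(Franklin and Ng \cite{FN}, relativized)} $X$ is difference random relative to $A$ if and only if $X$ is Martin-L\"of random relative to $A$ and $X\oplus A\not\geq_TA'$.
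\item[(ii)] \textup{(Nies \cite{Nies05})} If $A$ is $\K$-trivial, then $\m^A\leq^\times\m$, and every Martin-L\"of random is Martin-L\"of random relative to $A$.
\item[(iii)] \textup{(Day and Miller \cite{DM1})} If $A$ is $\K$-trivial and $X$ is difference random, then $X\oplus A\not\geq_T\emptyset'$.
\item[(iv)] \textup{(\cite{DM2} together with \cite{BGKNT})} Some difference random sequence is not Oberwolfach random.
\item[(v)] \textup{(Nies \cite[Theorem 4.3]{NiesCost})} Every $\K$-trivial set has a computable approximation of finite total cost.
\end{itemize}
\end{theorem}

\section{Semi-depth and sampling}\label{sec:semi}

Recall that $\C$ is deep if $\M(T_n)\leq2^{-h(n)}$ for some computable, non-decreasing and unbounded $h$. For every class we have the trivial bound $\m(T_n)\leq\m(\{0,1\}^n)\leq^\times\m(n)$. Our condition asks only that this bound fail to be tight.

\begin{definition}
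A non-empty $\Pi^0_1$ class is \emph{semi-deep} if $\inf_n\m(T_n)/\m(n)=0$.
\end{definition}

To compare this with depth, put
\[
r(n)=\sum_{j\geq n}\m(j).
\]
This is the universal probability of naming a number that is at least $n$.

\begin{proposition}\label{prop:rate}
If $\liminf_n\M(T_n)/r(n)=0$, then $\C$ is semi-deep. In particular, every deep class is semi-deep.
\end{proposition}

\begin{proof}
Set $\rho(\sigma)=\sum_{\tau\succeq\sigma}\m(\tau)$. After its value at the root is raised to $1$, this is a left-c.e.\ continuous semi-measure. If $\C$ is not semi-deep, it follows that
\[
\M(T_n)\geq^\times\rho(T_n)\geq\sum_{j\geq n}\m(T_j)\geq^\times r(n).
\]
Now suppose that $h$ witnesses the depth of $\C$. The least $j$ with $h(j)>h(n)$ exceeds $n$ and is computable from $h(n)$. Hence $r(n)\geq^\times(h(n)+1)^{-2}$, and $\M(T_n)/r(n)\to0$.
\end{proof}

Depth is about the task of producing initial segments with the help of coin tosses. We now give a name to the oracles that can carry out this task.

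\begin{definition}
An oracle $B$ \emph{samples} $\C$ if there are uniformly $B$-left-c.e.\ discrete semi-measures $\nu_n$ with $\inf_n\nu_n(T_n)>0$.
\end{definition}

Here $\nu_n$ is the output distribution, on input $n$, of a probabilistic algorithm with oracle $B$ that need not halt. An oracle that computes a member of $\C$, or merely an infinite subset of $T$, samples $\C$. A standard limit superior argument lets us assume that the algorithm always halts and rarely errs. By a \emph{distribution} we mean a rational-valued probability distribution, given as a finite table.

\begin{lemma}\label{lem:amplify}
If $B$ samples $\C$ and $\eps>0$, then $B$ computes distributions $\mu_k$ on $\{0,1\}^k$ with $\mu_k(T_k)\geq1-\eps$ for all $k$.
\end{lemma}

\begin{proof}
Fix a rational $c>0$ with $\nu_n(T_n)>c$ for all $n$, and let $d_n=\nu_n(\{0,1\}^n\setminus T_n)$. Choose a rational $q<\limsup_nd_n$ and a number $N$ such that $d_n<q+\eps c$ for all $n\geq N$. Given $k$, use $B$ to search for $n\geq\max(k,N)$ and $s$ such that
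\[
\nu_n[s]\bigl(\{0,1\}^n\setminus T_n[s]\bigr)>q\qquad\text{and}\qquad\nu_n[s]\bigl(T_n[s]\bigr)>c.
\]
The search succeeds, because any $n$ with $d_n>q$ works for large $s$. For the pair found we have $\nu_n[s](T_n[s]\setminus T_n)<\eps c$. To obtain $\mu_k$, restrict $\nu_n[s]$ to $T_n[s]$, normalize it, and truncate strings to length $k$.
\end{proof}

\section{What incomplete random oracles can sample}\label{sec:limits}

The following is our main result.

\begin{theorem}\label{thm:main}
For a non-empty $\Pi^0_1$ class $\C$, the following are equivalent.
\begin{itemize}
\item[(i)] $\C$ is semi-deep.
\item[(ii)] No difference random sequence samples $\C$.
\item[(iii)] If $X$ is difference random and $A$ is $\K$-trivial, then $X\oplus A$ does not sample~$\C$.
\end{itemize}
Moreover, if $\C$ is not semi-deep, then every Martin-L\"of random $X$ that is not Oberwolfach random computes distributions $\mu_n$ on $\{0,1\}^n$ with $\mu_n(T_n)\to1$.
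\end{theorem}

Clearly (iii) implies (ii). By Theorem~\ref{thm:known}(iv), the final assertion shows that (ii) implies (i); finitely many $\mu_n$ can be corrected by hand. It therefore suffices to prove that (i) implies (iii), and to prove the final assertion.

\subsection{Semi-deep classes cannot be sampled}
We use a form of the hungry sets construction of \cite{HNS}. Each program of $U$ collects oracles in proportion to its weight. It receives new oracles whenever the ones it holds are seen to be wrong.

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(iii)}]
Suppose that $X$ is difference random, $A$ is $\K$-trivial, and $X\oplus A$ samples $\C$. By Theorem~\ref{thm:known}(i)--(iii), $X$ is difference random relative to $A$. The whole construction is relative to $A$.

By Lemma~\ref{lem:amplify}, there is an $A$-computable functional $\Psi$ with the following properties. Whenever $\Psi^Z_n$ converges, it is a distribution on $\{0,1\}^n$; and for all $n$, $\Psi^X_n$ converges and $\Psi^X_n(T_n)\geq1/2$. Let
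\[
\P=\{Z:\ \Psi^Z_n(T_n)\geq1/2\text{ for every $n$ such that $\Psi^Z_n$ converges}\}.
\]
Since $T$ is co-c.e., $\P$ is a $\Pi^0_1(A)$ class, and it contains $X$. Let $\P[s]$ be decreasing clopen approximations to $\P$. Let $\O_n[s]$ be the clopen set of those $Z$ for which $\Psi^Z_n$ converges by stage $s$.

Given $k$, we enumerate pairwise disjoint open sets $\G_p$ for $p\in\operatorname{dom}U$. At stage $s$ we treat in turn each $p$ that has halted, say with $U(p)=n$. Let $\R$ be the part of $\O_n[s]\cap\P[s]$ that has not yet been put into any of these sets. Add to $\G_p$ a clopen subset of $\R$ of measure
\begin{equation}\label{eq:feed}
\min\bigl\{\lambda(\R),\ 2^{-k-|p|}-\lambda(\G_p\cap\P[s])\bigr\},
\end{equation}
where $\G_p$ has its current value. This preserves the inequality $\lambda(\G_p\cap\P[s])\leq2^{-k-|p|}$. So the set $\U_k=\bigcup_p\G_p$ satisfies $\lambda(\U_k\cap\P)\leq2^{-k}$. The construction is uniform in $k$, and hence $X\notin\U_k$ for some $k$. Fix this $k$.

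For each $p\in\operatorname{dom}U$ and all large $s$, the set $\R$ contains $X$, so it is not added to $\G_p$ in its entirety. Thus the minimum in \eqref{eq:feed} is the second term, and $\lambda(\G_p\cap\P[s])=2^{-k-|p|}$ at the end of stage $s$. By bounded convergence, $\lambda(\G_p\cap\P)=2^{-k-|p|}$. Now define
\[
m(\sigma)=\sum_{p\,:\,U(p)=|\sigma|}\ \int_{\G_p}\Psi^Z_{|\sigma|}(\sigma)\,d\lambda(Z).
\]
This function is $A$-left-c.e. Its sum is $\sum_p\lambda(\G_p)\leq1$, because the $\G_p$ are disjoint. Hence $m\leq^\times\m^A\leq^\times\m$. On the other hand,
\[
m(T_n)\geq\frac12\sum_{p\,:\,U(p)=n}\lambda(\G_p\cap\P)\geq2^{-k-1-\K(n)}\geq^\times\m(n).
\]
So $\C$ is not semi-deep.
\end{proof}

We obtain the following strengthening of \cite[Theorems 5.3 and 8.3]{BP}.

\begin{corollary}\label{cor:star}
Let $\C$ be semi-deep, $X$ difference random, and $A$ $\K$-trivial. Then $X\oplus A$ computes no infinite subset of $T$. In particular, $\C$ satisfies $(*)$.
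\end{corollary}

\subsection{All other classes can be sampled}
Fix a Martin-L\"of random $X$ that is not Oberwolfach random, and a sequence $(\V_n)$ witnessing this. Put $\beta_n=b\,\Omega_n-2^{-n}$ for a large integer $b$, and let $\beta=\lim_n\beta_n$. Then $\lambda(\V_n)<\beta-\beta_n$ for all $n$. The numbers $w_j=\beta_{j+1}-\beta_j$ are positive, computable and summable, so $w_j\leq^\times\m(j)$.

An \emph{interval} will be a non-empty set of integers $J=[n,s)$. Its \emph{weight} is $w(J)=\sum_{j\in J}w_j=\beta_s-\beta_n$. There are uniformly computable clopen sets $\V_J$ such that
\begin{equation}\label{eq:windows}
\lambda(\V_J)\leq w(J),\qquad J\subseteq J'\Rightarrow\V_J\subseteq\V_{J'},\qquad\bigcup_{s>n}\V_{[n,s)}=\V_n.
\end{equation}
To see this, take clopen approximations $\V_n[t]$ that increase with $t$, decrease with $n$, and are empty for $n\geq t$. Let $t(s)$ be the largest $t\leq s$ such that $\lambda(\V_n[t])\leq\beta_s-\beta_n$ for all $n<t$. Then $t(s)$ is non-decreasing and unbounded, and we may set $\V_{[n,s)}=\V_n[t(s)]$.

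The idea is that when $X$ enters $\V_J$, it draws a string according to $\m$ from those with length in $J$ that still appear to be in $T$. For $J=[n,s)$, write $T_J=\bigcup_{j\in J}T_j$ and
\[
D_J=T_J[s]\setminus T_J.
\]
These are the strings that could mislead $X$.

In \cite{BGKNT}, the errors made in computing a $\K$-trivial set are collected into a Solovay test. We cannot simply do that here, because one string may lie in $D_J$ for many intervals $J$, of very different weights. Instead we count only errors that occur during disjoint periods of time, and we bound their number by a Vitali covering argument.

\begin{lemma}\label{lem:vitali}
For each rational $\eps>0$ there is an $n_0$ such that $\m(D_J)\leq\eps\,w(J)$ whenever $\min J\geq n_0$ and $X\in\V_J$.
\end{lemma}

\begin{proof}
For $\sigma\notin T$, let $d(\sigma)$ be the least $t$ with $\sigma\notin T[t]$. Thus $\sigma\in D_{[n,s)}$ if and only if $\sigma\notin T$ and $n\leq|\sigma|<s<d(\sigma)$.

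A \emph{witness} is a pair $(J,F)$ with $F\subseteq D_J$ and $\m(F)>\eps\,w(J)$. Its \emph{span} is the finite set $[\min J,\ \max_{\sigma\in F}d(\sigma)]$. The witnesses, together with their spans, can be computably enumerated. Let $N(Z)$ be the supremum of the sizes of families of witnesses $(J,F)$ that have pairwise disjoint spans and all satisfy $Z\in\V_J$. The function $N$ is lower semicomputable. We claim that
\begin{equation}\label{eq:integral}
\int N\,d\lambda\leq3/\eps.
\end{equation}

By monotone convergence, it suffices to prove this for the function $N_\F$ defined in the same way from a finite collection $\F$ of witnesses. Go through $\F$ in order of non-increasing $w(J)$. \emph{Select} $(J,F)$ if $F$ is disjoint from the second components of all witnesses selected before. The selected sets $F$ are pairwise disjoint, so the weights of the selected intervals sum to at most $1/\eps$.

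Assign each $(J,F)\in\F$ to a selected witness $(J',F')$ with $w(J')\geq w(J)$ and $F\cap F'\neq\emptyset$, assigning selected witnesses to themselves. Write $J'=[n',s')$, and take $\sigma\in F\cap F'$. Then
\[
|\sigma|\in J\cap J'\qquad\text{and}\qquad|\sigma|<s'<d(\sigma).
\]
The second fact shows that $s'$ lies in the span of $(J,F)$. Hence witnesses with disjoint spans are assigned to different selected witnesses.

The first fact shows that the union $\widehat J'$ of the intervals of all witnesses assigned to $(J',F')$ is an interval. It is covered by $J'$ and the two assigned intervals that reach furthest to the left and to the right, so $w(\widehat J')\leq3w(J')$. By \eqref{eq:windows}, $N_\F(Z)$ is at most the number of selected witnesses $(J',F')$ with $Z\in\V_{\widehat J'}$. Therefore
\[
\int N_\F\,d\lambda\leq\sum_{(J',F')\text{ selected}}3w(J')\leq3/\eps,
\]
which proves \eqref{eq:integral}.

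It follows that the sets $\{Z:N(Z)>3\cdot2^k/\eps\}$ form a Martin-L\"of test, so $N(X)<\infty$. If the lemma failed, there would be witnesses $(J,D_J)$ with $X\in\V_J$ and $\min J$ arbitrarily large. Infinitely many of these would have pairwise disjoint spans, giving $N(X)=\infty$.
\end{proof}

\begin{proof}[Proof of the final assertion of Theorem~\ref{thm:main}]
Since $\C$ is not semi-deep, there is a rational $c>0$ with $\m(T_j)>c\,w_j$ for all $j$. Given $n$, use $X$ to find an interval $J=[n,s)$ with $X\in\V_J$. Then find $u\geq s$ such that $\m_u(T_J[u])>c\,w(J)$. Such a $u$ exists because the left side converges to $\m(T_J)$.

To obtain $\mu_n$, restrict $\m_u$ to $T_J[u]$, normalize it, and truncate strings to length~$n$. A string in $T_J[u]$ whose truncation is not in $T$ belongs to $D_J$. Hence
\[
1-\mu_n(T_n)\leq\frac{\m(D_J)}{c\,w(J)},
\]
and this tends to $0$ by Lemma~\ref{lem:vitali}.
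\end{proof}

\section{Separating classes}\label{sec:sep}

The \emph{separating class} of disjoint c.e.\ sets $B_0,B_1$ consists of the sequences $Y$ such that $Y(x)=i$ whenever $x\in B_i$. Its canonical tree consists of the strings that obey the same constraints, and it contains the characteristic sequence of $B_1$. For these classes, a majority vote in the style of Jockusch and Soare~\cite{JS} turns sampling into computation.

\begin{theorem}\label{thm:sep}
A separating class satisfies $(*)$ if and only if it is semi-deep. If it is not semi-deep, then every Martin-L\"of random sequence that is not Oberwolfach random computes a member of it.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:star} and Theorem~\ref{thm:known}(iv), we need only prove the second statement. Let $X$ be such a sequence. By Theorem~\ref{thm:main} and Lemma~\ref{lem:amplify}, $X$ computes distributions with $\mu_n(T_n)\geq2/3$ for all $n$. Let $Y(x)$ be a value that bit $x$ takes with $\mu_{x+1}$-probability at least $1/2$. If $x\in B_i$, then the value $i$ has probability at least $2/3$, so $Y(x)=i$.
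\end{proof}

Thus a single difference random sequence separates every pair of c.e.\ sets that any difference random sequence can separate. The rest of this section gives three examples.

\subsection{Members below c.e.\ sets}
Members of deep classes have diagonally non-computable degree~\cite{BP2}. By Arslanov's criterion, a c.e.\ set that computes one is therefore complete. Semi-deep classes can have much weaker members.

\begin{theorem}\label{thm:ce}
A c.e.\ set $A$ computes a member of a semi-deep class if and only if $A$ is not $\K$-trivial. The class can be taken to be a separating class.
\end{theorem}

\begin{proof}
A $\K$-trivial set computes no such member, by Corollary~\ref{cor:star}. Suppose that $A$ is not $\K$-trivial. Split $\N$ into consecutive blocks $I_1,I_2,\dots$, where $I_n$ consists of $n$ sub-blocks of length $2n$. Let $\ell(n)=1+\max I_n$.

Whenever $A\uh n$ changes at a stage $s\geq n$, take an unused sub-block of $I_n$. One is available, since $A\uh n$ changes at most $n$ times. Choose a word $v$ of length $2n$ such that the strings of length $\ell(n)$ that read $v$ on this sub-block have total $\m_s$-weight at most $2^{-2n}$. Enumerate the sub-block into $B_0$ and $B_1$ according to $v$. Clearly $B_1\leq_TA$.

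Let $s_n$ be the last stage at which $A\uh n$ changes, or $0$ if there is none. Then $\m_{s_n}(T_{\ell(n)})\leq2^{-2n}$. This holds by construction if $s_n\geq n$, and otherwise the left side is $0$. For $|\tau|=n\geq1$, let
\[
m(\tau)=\sum_{s\,:\,A[s]\uh n=\tau}(\m_{s+1}-\m_s)\bigl(\{0,1\}^{\ell(n)}\bigr).
\]
This is a left-c.e.\ discrete semi-measure, and $m(A\uh n)$ includes all the weight that reaches length $\ell(n)$ after stage $s_n$. Therefore
\[
\m(T_{\ell(n)})\leq2^{-2n}+m(A\uh n)\leq^\times\m(A\uh n).
\]
Since $\m(\ell(n))\geq^\times\m(n)$ and $\inf_n\m(A\uh n)/\m(n)=0$, the class is semi-deep.
\end{proof}

Taking $A$ incomplete, we obtain a semi-deep class with a member that computes no member of any deep class. So Corollary~\ref{cor:star} covers classes that the theorem of Bienvenu and Porter cannot reach even through a Muchnik reduction. Together with Theorem~\ref{thm:ce}, it also contains the theorem of Hirschfeldt, Nies and Stephan quoted in the introduction.

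\subsection{The optimal rate}
We can now say exactly which bounds on $\M(T_n)$ imply~$(*)$. No effectivity is assumed of the bound.

\begin{theorem}\label{thm:rate}
For any function $g:\N\to(0,\infty)$, the following are equivalent.
\begin{itemize}
\item[(i)] Every non-empty $\Pi^0_1$ class with $\M(T_n)\leq^\times g(n)$ satisfies $(*)$.
\item[(ii)] $\liminf_ng(n)/r(n)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:rate} and Corollary~\ref{cor:star} show that (ii) implies (i). If (ii) fails, then $r\leq^\times g$. By Theorem~\ref{thm:sep}, it then suffices to build a separating class that is not semi-deep and has $\M(T_n)\leq^\times r(n)$. We use a cost function construction like that of the ``smart'' $\K$-trivial set in \cite{BGKNT}.

Split $\N$ into consecutive intervals $I_0,I_1,\dots$ with $|I_n|=2^{n+1}$, and let $\ell(n)=1+\max I_n$. Assume that $|\widehat\Phi^Z[s]|\leq s$. Let $\E[s]$ be the clopen set of oracles $Z$ such that $\widehat\Phi^Z[s]$ violates a constraint imposed by $B_0[s]$ or $B_1[s]$, and let $\E=\bigcup_s\E[s]$. Put
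\[
\O_n[s]=\{Z\notin\E[s]:|\widehat\Phi^Z[s]|\geq\ell(n)\},\qquad r_s(n)=2^{-n}+\sum_{j\geq n}\m_s(j).
\]
At stage $s$, take the least $n\leq s$, if there is one, with $\lambda(\O_n[s])>r_s(n)$. Put an unused $x\in I_n$ into $B_0$ or $B_1$, choosing the side so that at least half of $\O_n[s]$ enters $\E[s+1]$. These halves are pairwise disjoint, so the sum of $r_s(n)$ over all actions is at most $2$. Each action for $n$ adds measure greater than $2^{-n-1}$ to $\E$. Hence $n$ acts fewer than $2^{n+1}$ times, and $I_n$ is never exhausted.

Consider the left-c.e.\ function that gives the string $B_1[s]\uh j$ weight at least $\m_s(j)$, for all $s$ and $j$, adding weight only as needed. An action for $n$ affects only lengths $j>n$, so it wastes weight at most $r_s(n)$. The total weight is therefore at most $3$. Thus $\m(T_j)\geq\m(B_1\uh j)\geq^\times\m(j)$, and the class is not semi-deep.

Since each $n$ acts finitely often, passing to the limit gives
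\[
\lambda\{Z\notin\E:|\widehat\Phi^Z|\geq\ell(n)\}\leq2^{-n}+r(n)\leq^\times r(n).
\]
Any other oracle whose output extends a string in $T_{\ell(n)}$ lies in $\E$, and it violates constraints only at positions beyond $n$. So it lies in $\E\setminus\E[n]$. The numbers $\lambda(\E[j+1]\setminus\E[j])$ are computable and summable, so $\lambda(\E\setminus\E[n])\leq^\times r(n)$. Hence $\M(T_{\ell(n)})\leq^\times r(n)$. Finally, for $\ell(n)\leq k<\ell(n+1)$ we have
\[
\M(T_k)\leq\M(T_{\ell(n)})\leq^\times r(n)\leq^\times\sum_{j\geq n}\m(\ell(j+1))\leq r(k).\qedhere
\]
\end{proof}

\subsection{Separation without $\K$-trivial sets}
A class with a $\K$-trivial member is not semi-deep. If the converse held for separating classes, Theorem~\ref{thm:sep} would follow from Corollary~\ref{cor:star} and the solution of the covering problem. The converse is false.

\begin{theorem}\label{thm:notrivial}
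There are disjoint c.e.\ sets that have a separator computable from a difference random sequence, but no $\K$-trivial separator.
\end{theorem}

\begin{proof}
We first make the approximations in Theorem~\ref{thm:known}(v) total. Given a possibly partial approximation $(Y_s)$, let $s_0=0$, and let $s_{i+1}$ be the first stage after $s_i$ by which $Y_{s_i}\uh s_i$ has been computed. The delayed approximation starts with all zeros, and at stage $s_{i+1}$ it switches to $Y_{s_i}\uh s_i$ followed by zeros. For $i\geq1$, this switch costs at most $\Omega_{s_{i+1}}-\Omega_{s_{i-1}}$ plus the original costs of the stages in $(s_{i-1},s_i]$. So the total cost grows by at most $2$.

We therefore have a uniformly computable list of total approximations $(Y^e_s)$ and integers $b_e\geq0$ such that every $\K$-trivial set is the limit of some $(Y^e_s)$ of total cost at most $b_e$. Let $\eta_e=2^{-e}/(b_e+1)$, and let $N_e$ be the set of $x$ such that $x+1$ is an odd multiple of $2^e$. For $x\in N_e$ and $s\geq x$, let $t(x,s)$ be the least $t\geq x$ with $Y^e_t(x)=\dots=Y^e_s(x)$.

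\emph{Construction.} At stage $s$, each $e\leq s$ that is not waiting, and whose gains so far sum to at most $b_e$, looks for the least $x<s$ in $N_e\setminus(B_0\cup B_1)$ such that
\begin{equation}\label{eq:eligible}
\Omega_s-\Omega_x\geq\frac1{x+1}\qquad\text{and}\qquad\Omega_{t(x,s)}-\Omega_x\leq\eta_e(\Omega_s-\Omega_x).
\end{equation}
If there is such an $x$, then $e$ puts it into $B_i$ for $i=1-Y^e_s(x)$, records the \emph{gain} $\Omega_s-\Omega_x$, and waits until $Y^e(x)$ changes. The gains of $e$ sum to at most $b_e+1$.

\emph{The class is not semi-deep.} Define a guess $\theta_s$ at a separator as follows. If $x\in B_i[s]$, then $\theta_s(x)=i$. For any other $x\in N_e$, let $\theta_s(x)=1-Y^e_s(x)$. When a program $p$ halts at stage $s$ with $U(p)=j$, give weight $2^{-|p|}$ to $\theta_s\uh j$. Whenever the string held by $p$ violates a new constraint, give the same weight to the current guess of length $j$, which $p$ holds from then on. Each $p$ eventually holds a string in $T_j$.

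Suppose that $e$ acts on $x$ at stage $s$, and let $t=t(x,s)$. All guesses made since stage $t$ have the correct value at $x$. So a program whose string is spoiled by this action has output greater than $x$ and halted before stage $t$. It therefore halted between stages $x$ and $t$. The weight to be given out again is at most $\Omega_t-\Omega_x$, which by \eqref{eq:eligible} is at most $\eta_e$ times the gain. The total weight is thus at most $\Omega+\sum_e2^{-e}<\infty$, and so $\m(T_j)\geq^\times2^{-\K(j)}$. By Theorem~\ref{thm:sep}, some difference random computes a separator.

\emph{No separator is $\K$-trivial.} Suppose that $(Y^e_s)$ has total cost at most $b_e$ and converges to a separator. Then every wait of $e$ ends, at a stage whose cost is at least the corresponding gain. These stages are distinct, so the gains of $e$ sum to at most $b_e$, and $e$ is never stopped.

Let $c_s$ be the cost of stage $s$. The real intervals $[\Omega_s,\Omega_s+c_s/\eta_e]$ form a Solovay test, so $c_s<\eta_e(\Omega-\Omega_s)$ for almost all $s$. Let $t(x)=\lim_st(x,s)$. Either $t(x)=x$ or $\Omega_{t(x)}-\Omega_x\leq c_{t(x)}$. Hence
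\[
\Omega_{t(x)}-\Omega_x<\eta_e(\Omega-\Omega_x)
\]
for almost all $x\in N_e$. A shortest program for the least power of $2$ above $x$ halts after stage $x$, so $\Omega-\Omega_x\geq^\times(\log x)^{-2}$ for $x\geq2$.

It follows that almost every $x\in N_e$ satisfies \eqref{eq:eligible} at all large stages, and so is eventually acted on. Since $\sum_{x\in N_e}1/(x+1)=\infty$, the gains of $e$ have infinite sum, a contradiction.
\end{proof}

\section{Arbitrary $\Pi^0_1$ classes}\label{sec:general}

Outside the separating classes, $(*)$ does not imply semi-depth. The construction of \cite[Theorem 4.7]{BP}, applied to the completions of arithmetic, yields a class satisfying $(*)$ whose canonical tree contains an infinite computable tree. One might hope to find a subtler condition, say on the numbers $\m(T_n)$ or $\M(T_n)$, that is equivalent to $(*)$ in general. We show that there is no arithmetical, or even hyperarithmetical, condition of this kind.

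We need a version of Ku\v{c}era's coding~\cite{Kuc}. Fix $b$ such that the class $\Q_0=\{X:(\forall n)\ \K(X\uh n)\geq n-b\}$ is non-empty, and let $(\Q_e)$ be a standard listing of its $\Pi^0_1$ subclasses.

\begin{lemma}\label{lem:coding}
There is a Turing functional $\Gamma$ with the following property. If $\Q_e\neq\emptyset$ and $k\in\N$, then there is an $e'$ such that $\emptyset\neq\Q_{e'}\subseteq\Q_e$ and $\Gamma^X(e)=(k,e')$ for all $X\in\Q_{e'}$.
\end{lemma}

\begin{proof}
For a large enough constant $d$, the canonical tree of each non-empty $\Q_e$ has at least two nodes of length $e+d$. Indeed, a unique such node could be computed from $e$ and $d$, and would have complexity less than $e+d-b$.

Code the bit $0$ or $1$ by restricting $\Q_e$ to the leftmost or the rightmost of these nodes, respectively. An oracle $X$ in the restricted class recovers the bit by waiting until $X\uh(e+d)$ is leftmost or rightmost among the strings of its length not yet removed from the tree. Exactly one of these events occurs. The oracle can also compute an index for the restricted class. Iterate this procedure to code the word $1^k0$.
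\end{proof}

\begin{theorem}\label{thm:complete}
The set of indices of $\Pi^0_1$ classes satisfying $(*)$ is $\Pi^1_1$-complete.
\end{theorem}

\begin{proof}
The set is clearly $\Pi^1_1$. Given a non-empty computable tree $R\subseteq\N^{<\N}$, we uniformly build a $\Pi^0_1$ class that satisfies $(*)$ if and only if $R$ is well-founded. We first build a $\Pi^0_2$ class, by interleaving Lemma~\ref{lem:coding} with the proof of the low basis theorem~\cite{JS}.

For an oracle $X$ and a binary string $\eta$ of length $n$, define $\Theta^X(\eta)=(k_0,\dots,k_{n-1})$ by the following partial computation. Start with $e_0=0$. Given $e_i$, let $e_i^*=e_i$ if $\eta(i)=1$. If $\eta(i)=0$, let $e_i^*$ be an index of $\Q_{e_i}\cap\{Z:i\notin Z'\}$. Then let $(k_i,e_{i+1})=\Gamma^X(e_i^*)$. Put
\[
\G=\{X:\text{for all $n$, $\Theta^X(X'\uh n)$ converges to a node of $R$}\}.
\]
This class is $\Pi^0_2$, uniformly in $R$. Indeed, $X\in\G$ if and only if for all $n$ and $s$ there is a $t>s$ such that $\Theta^X(X'[t]\uh n)$ converges within $t$ steps to a node of $R$. If $X\in\G$, the nodes $\Theta^X(X'\uh n)$ form a path through $R$. So $\G$ is empty when $R$ is well-founded.

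Suppose instead that $f$ is a path through $R$. We define $\eta(i)$ and $e_{i+1}$ by recursion. Let $\eta(i)=0$ if $\Q_{e_i}\cap\{Z:i\notin Z'\}\neq\emptyset$, and let $\eta(i)=1$ otherwise. Then $\Q_{e_i^*}\neq\emptyset$, and we obtain $e_{i+1}$ by applying Lemma~\ref{lem:coding} to $e_i^*$ and $f(i)$. By compactness there is an $X\in\bigcap_i\Q_{e_i}$. It is Martin-L\"of random, it has $X'=\eta$, and it lies in $\G$.

Given $e_i$, the oracle $\emptyset'$ determines $\eta(i)$, and then $X$ determines $e_{i+1}$. Hence $X'\leq_TX\oplus\emptyset'$, which implies $X\not\geq_T\emptyset'$. So $\G$ contains a difference random sequence.

We pass to a $\Pi^0_1$ class as in Simpson's embedding lemma~\cite{Sim}. By pairing each $X\in\G$ with the least witnesses to its $\Pi^0_2$ condition, we uniformly obtain a non-empty computable tree $R^*\subseteq\N^{<\N}$ whose paths have the same Turing degrees as the members of $\G$. Let $D$ be an infinite computable binary tree all of whose paths compute completions of arithmetic. Let $\C$ consist of the sequences over $\{0,1,2\}$ all of whose prefixes have the form
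\[
\sigma_0\,2\,\sigma_1\,2\cdots2\,\sigma_k,\qquad\text{with }\sigma_0,\dots,\sigma_k\in D\text{ and }(|\sigma_0|,\dots,|\sigma_{k-1}|)\in R^*.
\]
Coded in binary, this is a non-empty $\Pi^0_1$ class. A member with finitely many $2$'s computes a path through $D$, and any other member computes a path through $R^*$. Conversely, each path through $R^*$ computes a member of $\C$, since $D$ has nodes of every length.

If $R$ is well-founded, every member of $\C$ therefore computes a completion of arithmetic, and $\C$ satisfies $(*)$ by Stephan's theorem. Otherwise the difference random sequence in $\G$ computes a member of $\C$.
\end{proof}

This theorem concerns classes. It leaves open whether the individual sequences computable from a difference random sequence have an arithmetical description.

\section{Semi-depth and mutual information}\label{sec:info}

Levin~\cite{Lev} defines the mutual information of two sequences by
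\[
2^{\I(Z:Y)}=\sum_{\sigma,\tau}\m^Z(\sigma)\,\m^Y(\tau)\,2^{\K(\sigma)+\K(\tau)-\K(\sigma,\tau)}.
\]
He showed that every completion of arithmetic has infinite mutual information with $\Omega$. Bienvenu and Porter \cite[Theorem 9.1]{BP} extended this to members of deep classes. Here too, semi-depth is enough.

\begin{theorem}
If $Y$ is a member of a semi-deep class, then $\I(\Omega:Y)=\infty$.
\end{theorem}

\begin{proof}
Since $\Omega\equiv_T\emptyset'$, it computes $T$, the values of $\m$, and a sequence of distinct numbers $n_1,n_2,\dots$ with $\m(T_{n_k})<4^{-k}\m(n_k)$. Define
\[
m(\sigma)=2^k\,\m(\sigma)/\m(n_k)\quad\text{for }\sigma\in T_{n_k},
\]
and let $m(\sigma)=0$ for all other $\sigma$. This is an $\Omega$-computable discrete semi-measure, so $m\leq^\times\m^\Omega$.

Consider the term of the defining sum with $\sigma=\tau=Y\uh n_k$. We have $\m^Y(\sigma)\geq^\times\m(n_k)$ and $\K(\sigma,\sigma)=\K(\sigma)+O(1)$. Up to a constant factor independent of $k$, this term is therefore at least
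\[
\frac{2^k\,\m(\sigma)}{\m(n_k)}\cdot\m(n_k)\cdot\frac1{\m(\sigma)}=2^k.
\]
Hence the sum diverges.
\end{proof}

\end{document}
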